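\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Cx}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\D}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\bB}{\mathbf B}
\newcommand{\bK}{\mathbf K}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\title[Convergent expansions for the narrow escape problem]{Convergent expansions for the narrow escape problem in two-dimensional domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a reflected Brownian motion in a smooth planar domain, started from its quasi-stationary distribution and stopped on small boundary windows. Carillo, Leli\`evre, Normand and Vaes expanded the exit rate and the exit probabilities in the inverse logarithms of the window sizes $\eps_k$. We prove that these series converge, compute their sums, and find the optimal remainder. More precisely, the law of the exit event is given exactly by smooth functions of the inverse logarithms, of $\eps_k$ and of $\eps_k\ln\eps_k$, uniformly in the shapes of the windows. These functions can be taken holomorphic if and only if the boundary is analytic near the windows. We also obtain a convergent logarithmic expansion for every closed exit set of small capacity.
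\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the \emph{narrow escape problem}, a Brownian particle is reflected on the boundary of a domain except on a few small windows, and one asks when and where it leaves. This models transport through the channels of a cell membrane, and it is the simplest instance of metastability of entropic origin. For planar domains and a particle started from the quasi-stationary distribution, Carillo, Leli\`evre, Normand and Vaes \cite{CLNV} expanded the exit rate and the exit probabilities to all orders in the inverse logarithms of the window sizes. Their expansions are asymptotic, and they do not see any power of the sizes. Our purpose is to replace them by exact formulas, and to decide when these formulas are convergent series.

Let $\Omega\subset\R^2=\Cx$ be a bounded connected $\mathcal C^\infty$ domain, and put $a=\pi/|\Omega|$. The exit set $\Gamma\subset\partial\Omega$ is compact and non-polar, that is, its logarithmic capacity $\operatorname{cap}\Gamma$ is positive. Most of the time it consists of $N$ windows, as follows. Fix distinct points $x^{(1)},\dots,x^{(N)}\in\partial\Omega$, and parametrize $\partial\Omega$ near $x^{(k)}$ by the signed chord length: $|\psi_k(t)-x^{(k)}|=|t|$, with $\Omega$ on the left. The map $\psi_k$ is smooth, and it is analytic if the boundary is. We set
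\begin{equation}\label{windows}
\Gamma=\bigcup_{k=1}^N\Gamma_k,\qquad \Gamma_k=\psi_k(\eps_kE_k),
\end{equation}
where $\eps_k>0$ and the \emph{shapes} $E_k\subset[-1,1]$ are arbitrary non-polar compact sets. Our constants never depend on the shapes. A window may thus be a Cantor set, or a cluster of arcs which merge at any rate. The small parameters are $\eps_k$ and
\begin{equation}\label{KL}
K_k=\frac{1}{|\ln \operatorname{cap}(\eps_kE_k)|},\qquad L_k=\eps_k|\ln\eps_k| .
\end{equation}
We write $|K|=\sum_k|K_k|$, and likewise for other vectors. When all $E_k=[-1,1]$ we speak of \emph{standard windows}. Then $\Gamma_k$ is the closure of $\partial\Omega\cap B(x^{(k)},\eps_k)$ and $K_k=1/|\ln(\eps_k/2)|$, which is the setting of \cite{CLNV}.

\subsection{Motivation: the exit event}

Let $(X_t)$ be the normally reflected Brownian motion in $\overline\Omega$ with generator $\Delta$, and let $\tau$ be its hitting time of $\Gamma$. When $\Gamma$ is small, the process reaches a local equilibrium long before $\tau$. This equilibrium is the quasi-stationary distribution $\nu_0$. If $X_0\sim\nu_0$, then $\tau$ is exponentially distributed and independent of $X_\tau$. The exit event is therefore described by one finite measure on $\Gamma$,
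\[
J(\mathrm dx)=\frac{\mathbb P_{\nu_0}(X_\tau\in \mathrm dx)}{\E_{\nu_0}(\tau)} .
\]
In particular $J(\Gamma_k)$ is the exit rate through the $k$-th window.

\subsection{The quantities of interest and the results}

Let $H^1_\Gamma$ be the closure in $H^1(\Omega)$ of the smooth functions vanishing near $\Gamma$. The Dirichlet integral on $H^1_\Gamma$ defines $-\Delta$ with Dirichlet conditions on $\Gamma$ and Neumann conditions elsewhere. Let $\lambda_0$ be its lowest eigenvalue, and $u_0\ge0$ the eigenfunction with $\int_\Omega u_0=1$. Then $\nu_0=u_0\D x$, and (see Appendix~\ref{app})
\begin{equation}\label{defJ}
\int\phi\D J=\lambda_0\int_\Omega u_0\phi-\int_\Omega\nabla u_0\cdot\nabla\phi,\qquad \phi\in\mathcal C^\infty(\overline\Omega).
\end{equation}
We study $\lambda_0=J(\Gamma)=1/\E_{\nu_0}(\tau)$, the law $J/\lambda_0$ of $X_\tau$, and the probabilities $Y_k=J(\Gamma_k)/\lambda_0$.

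For standard windows, \cite[Theorems 3.3 and 4.6]{CLNV} state that for every $M$
\begin{equation}\label{old}
\lambda_0=\sum_{1\le|\gamma|\le M}a_\gamma K^\gamma+O(|K|^{M+1}),\qquad
Y_k=\sum_{n=0}^{M-1}Y_{k,n}(K)+O(|K|^M).
\end{equation}
The $a_\gamma$ are defined by a recursion, and the $Y_{k,n}$ are homogeneous rational functions of degree $n$, given explicitly only for $n=0$. We prove the following.
\begin{enumerate}[label=(\roman*)]
\item One has the identity $J(\Gamma_k)=aK_k\Phi_k(K,\eps,L)$, where $\Phi_k$ is holomorphic in $(K,L)$ and smooth in $\eps$ near the origin. The same holds, in the supremum norm, for the density of $J$ with respect to the equilibrium measure of $E_k$. This gives expansions to every power of $\eps$ (Theorems~\ref{exact} and~\ref{exit}).
\item Both series in \eqref{old} converge, and we give their sums. For standard windows the sums have relative error $O(|K||\eps|^2)$. This is optimal, and we compute the next term of $\lambda_0$ (Theorems~\ref{sum} and~\ref{exit}).
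\item The full series in $(K,\eps,L)$ converge to the exit rates, uniformly in the shapes, if and only if $\partial\Omega$ is analytic near the points $x^{(k)}$ (Theorem~\ref{iff}). For a generic smooth simply connected domain, convergence already fails for one standard window (Proposition~\ref{generic}).
\item For \emph{every} exit set of small capacity, $\lambda_0$ and the law of $X_\tau$ are given by convergent series in $1/|\ln\operatorname{cap}\Gamma|$, with bounds depending only on $\Omega$ (Theorems~\ref{any} and~\ref{anyexit}).
\end{enumerate}

\subsection{Bibliographic comments and outline}

The closest work is \cite{CLNV}, which follows \cite{LRS}. Deterministic initial conditions are treated in \cite{DLNN}, whose main theorems also have remainders that are powers of $|K|$. For higher dimensions and other shapes see \cite{CLNSV,C}.

The idea of summing all logarithmic terms by one transcendental equation is due to Ward, Henshaw and Keller \cite{WHK}. It was applied to narrow escape by formal matched asymptotics in \cite{PWPK,GW}, and our equation \eqref{Lambda} is of this type. Ammari, Kalimeris, Kang and Lee \cite{AKKL} reduced the eigenvalue problem for one arc to an integral equation on the arc, and we start from the same reduction. For the mean exit time from a point, they obtained remainders $O(|\eps|)$ and the arcsine profile of the flux. Complete asymptotic expansions of eigenvalues, when the boundary condition changes on one small arc, are due to Gadyl'shin and coauthors, see \cite{G,GRS}. For the leading term with a general vanishing Dirichlet set, see \cite{FNO}.

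Treating $\eps$ and its logarithms as independent variables of an analytic function is the principle of the functional analytic approach of Lanza de Cristoforis \cite{DLM}. It gives convergent series for the capacities of small interior holes \cite{ABLM}. Two further ingredients are needed here. One is a pointwise bound for the logarithmic equation which is uniform over all compact sets (Lemma~\ref{lemP}). The other is the exact form of the singularity of the Helmholtz Neumann function along a curved boundary (Proposition~\ref{kernel}). For the latter, and for the converse in (iii), we adapt Lewy's complex-variable methods \cite{L52,L59}.

In Section~\ref{sec2} we construct the eigenfunction. Section~\ref{sec3} deals with the mean exit time, Section~\ref{sec4} with the exit point, and Section~\ref{sec5} with the necessity of analyticity.

\section{Construction of the eigenfunction}\label{sec2}

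\subsection{Preliminaries}

We use standard potential theory \cite{ST}, and ``q.e.'' means outside a polar set. The potential of a signed measure is $U^\sigma(x)=-\int\ln|x-y|\D\sigma(y)$. A non-polar compact set $E$ has an equilibrium probability measure $\omega_E$, and $U^{\omega_E}\le V_E:=-\ln\operatorname{cap}E$, with equality q.e.\ on $E$. For a function on $E$ we write $\av h=\int h\D\omega_E$. For $E=[-1,1]$ one has $V_E=\ln2$ and $\omega_E=\mathrm ds/(\pi\sqrt{1-s^2})$.

Let $\mu_1$ be the first positive Neumann eigenvalue of $\Omega$. For $|z|<\mu_1$, let $\mathcal R_z$ be the inverse of $-\Delta-z$, with Neumann conditions, on functions of mean zero. For $y\in\partial\Omega$ put $G_0(x,y)=-\ln|x-y|+H_0(x,y)$, where
\[
\Delta_xH_0=a,\qquad \partial_{n_x}H_0=\frac{n_x\cdot(x-y)}{|x-y|^2},\qquad \int_\Omega G_0(x,y)\D x=0 .
\]
The Neumann datum is smooth on $\partial\Omega\times\partial\Omega$ and has integral $\pi$, so $H_0$ exists and is smooth. Define
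\[
G_z(\cdot,y)=G_0(\cdot,y)+z\mathcal R_zG_0(\cdot,y)=-\ln|\cdot-y|+H_z(\cdot,y).
\]
Since $\mathcal R_z$ maps $L^4$ to $W^{2,4}\subset\mathcal C^{1,1/2}(\overline\Omega)$, the function $H_z(\cdot,y)\in\mathcal C^{1,1/2}(\overline\Omega)$ is continuous in $y$ and holomorphic in $z$. By Green's formula, $G_z$ is symmetric on $\partial\Omega\times\partial\Omega$, and
\begin{equation}\label{weak}
\int_\Omega\nabla G_z(\cdot,y)\cdot\nabla\phi-z\int_\Omega G_z(\cdot,y)\phi=\pi\phi(y)-a\int_\Omega\phi,\qquad\phi\in\mathcal C^\infty(\overline\Omega).
\end{equation}
We write $G_z\sigma=\int G_z(\cdot,y)\D\sigma(y)$.

\begin{lem}\label{verif}
Let $\sigma$ be a positive measure of finite energy on $\Gamma$. Suppose that $z=a\sigma(\Gamma)<\mu_1$ and that $G_z\sigma=1$ q.e.\ on $\Gamma$. Then $\lambda_0=z$, $u_0=(1-G_z\sigma)/|\Omega|$ and $J=a\sigma$.
\end{lem}

\begin{proof}
The potential $U^\sigma$ is a quasi-continuous function in $H^1_{\rm loc}(\R^2)$. Hence $u=(1-G_z\sigma)/|\Omega|$ is a quasi-continuous element of $H^1(\Omega)$ which vanishes q.e.\ on $\Gamma$. This means that $u\in H^1_\Gamma$ (see Appendix~\ref{app}). Moreover $\int_\Omega u=1$, and \eqref{weak} gives
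\[
z\int_\Omega u\phi-\int_\Omega\nabla u\cdot\nabla\phi=a\int\phi\D\sigma .
\]
Taking $\phi$ zero near $\Gamma$ shows that $u$ is an eigenfunction with eigenvalue $z$. By the min-max principle the second eigenvalue is at least $\mu_1$. So $z=\lambda_0$ and $u=u_0$, and \eqref{defJ} gives $J=a\sigma$.
\end{proof}

To solve $G_z\sigma=1$, we invert the logarithmic part of $G_z$ and treat the rest as a perturbation.

\subsection{Study of the logarithmic equation}

The factor $1/V$ in the next lemma is what makes our results uniform in the exit set.

\begin{lem}\label{lemP}
Let $\mathcal O$ be a bounded connected $\mathcal C^\infty$ domain and $D\subset\mathcal O$ a closed disk. There is $C=C(\mathcal O,D)$ with the following property. Let $E\subset\partial\mathcal O$ be a non-polar compact set containing no component of $\partial\mathcal O$, with $V=V_E>0$ and $\operatorname{dist}(D,E)\ge e^{-V/2}$. Then for $\varphi\in\mathcal C^{1,1/2}(\partial\mathcal O)$ there is a unique $P_E\varphi\in L^\infty(\omega_E)$ such that
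\begin{equation}\label{defP}
\av{P_E\varphi}=0,\qquad U^{(P_E\varphi)\omega_E}=\varphi-\av\varphi\quad\text{q.e.\ on }E,
\end{equation}
and it satisfies
\begin{equation}\label{boundP}
\|P_E\varphi\|_{L^\infty(\omega_E)}\le\frac CV\|\varphi\|_{\mathcal C^{1,1/2}} .
\end{equation}
\end{lem}

\begin{proof}
The difference of two solutions gives a measure with zero mass and zero energy, which vanishes \cite[Lemma I.1.8]{ST}. For existence, let $\varphi$ be real of norm at most one. The Green function $g=V-U^{\omega_E}\ge0$ satisfies $g\ge V+\ln\operatorname{dist}(\cdot,E)$.

Suppose first that $E$ is a finite union of non-degenerate closed arcs. In this step we only use $g\ge V/3$ on $D$. Let $F$ be the bounded harmonic extension of $\varphi$ to $\Cx\setminus\partial\mathcal O$. By Schauder estimates it is bounded in $\mathcal C^{1}$ up to each side of $\partial\mathcal O$. Thus $F=F(\infty)+U^\nu$, where $\nu$ is a measure of mass zero on $\partial\mathcal O$ whose density is bounded by $C$. Let $\sigma$ be the balayage of $\nu$ onto $E$ \cite[Section II.4]{ST}. It has mass zero and no atoms, and for some constant $c$ the function $\hat F=c+U^\sigma$ is bounded, continuous, and equal to $\varphi$ on $E$. Integrating against $\omega_E$ gives $c=\av\varphi$. The difference $v=F-\hat F$ vanishes on $E$, and $|v|\le2$ by the maximum principle.

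Let $W$ be the continuous function which equals $1$ on $D$, vanishes outside $\mathcal O$, and is harmonic in $\mathcal O\setminus D$. Outside $D$ we have $\Delta W=2\pi\kappa$, where $\kappa$ is a measure on $\partial\mathcal O$ whose density is bounded below, by Hopf's lemma. Choose $M=M(\mathcal O,D)$ with $|\nu|\le M\kappa$. Then $\pm v+MW$ is subharmonic outside $E\cup D$, vanishes on $E$, and is at most $2+M$. Since $g\to\infty$ at infinity, the maximum principle gives the first of the inequalities
\[
|v|\le\frac{3(2+M)}V\,g,\qquad 0\le W\le\frac3V\,g\qquad\text{on }\Cx .
\]
The second follows from the maximum principle in $\mathcal O\setminus D$. At interior points of the arcs, $v$, $W$ and $g$ vanish and are $\mathcal C^1$ from each side. The sums of their two one-sided normal derivatives are $2\pi$ times the densities of $\sigma-\nu$, $\kappa$ and $\omega_E$. Therefore, on $E$,
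\[
|\sigma|\le|\sigma-\nu|+M\kappa\le\frac{6+6M}{V}\,\omega_E ,
\]
and we take $P_E\varphi=\mathrm d\sigma/\mathrm d\omega_E$.

In general, apply this step to the closed $1/n$-neighborhoods $E_n$ of $E$ in $\partial\mathcal O$. This is possible for large $n$, because $V_{E_n}\to V$. Also $\omega_{E_n}\to\omega_E$ weakly. A subsequence of the measures $\sigma_n$ converges weakly to some $\sigma$ of mass zero with $|\sigma|\le C\omega_E/V$. If $\mu\ge0$ is a measure on $E$ with continuous potential, then
\[
\int U^\sigma\D\mu=\lim_n\int U^\mu\D\sigma_n=\int(\varphi-\av\varphi)\D\mu .
\]
Every non-polar Borel subset of $E$ carries a non-zero such $\mu$ \cite[Section I.6]{ST}, so \eqref{defP} follows.
\end{proof}

We use the lemma in two cases. The first is $\mathcal O=\Omega$ and $E=\Gamma$, with $\operatorname{cap}\Gamma$ small. The second is $E\subset[-1,1]$, where $V_E\ge\ln2$. There we fix $\mathcal O$ with $[-1,1]\subset\partial\mathcal O$, a disk $D$ at distance at least $1$ from $[-1,1]$, and a bounded extension operator from $[-1,1]$ to $\partial\mathcal O$. Then \eqref{defP} and \eqref{boundP} hold for $\varphi\in\mathcal C^{1,1/2}([-1,1])$, with an absolute constant.

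\subsection{Study of $G_z$ on the boundary}

\begin{prop}\label{kernel}
There is $\delta>0$ such that, for $|s|,|t|<\delta$ and $|z|<2\mu_1/3$,
\begin{multline}\label{decomp}
G_z(\psi_j(s),\psi_k(t))=B_{jk}(s,t,z)\\
+\delta_{jk}\Big(-\ln|s-t|+zA_k(s,t,z)(s-t)^2\ln|s-t|+zS_k(s,t,z)|s-t|^3\Big).
\end{multline}
The functions $A_k,S_k,B_{jk}$ are smooth, holomorphic in $z$, real for real $z$, and $A_k(0,0,z)=1/4$. If $\partial\Omega$ is analytic near $x^{(1)},\dots,x^{(N)}$, they extend holomorphically to complex $|s|,|t|<\delta$.
\end{prop}

\begin{proof}
Let $f$ map a half-disk $\{|w|<\delta,\ \operatorname{Im}w>0\}$ conformally onto a neighborhood of $x^{(k)}$ in $\Omega$, with $f(0)=x^{(k)}$ and the diameter sent into $\partial\Omega$. It is a smooth diffeomorphism up to the diameter, and it extends holomorphically across the diameter in the analytic case. We decrease $\delta$ freely. Put $\zeta=\bar w$ and $\varrho=|f'|^2/4$. The Helmholtz equation and the Neumann condition become
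\[
\mathcal Mu:=\partial_w\partial_\zeta u+z\varrho u=0,\qquad \mathcal Nu:=(\partial_w-\partial_\zeta)u|_{\zeta=w}=0 .
\]

\emph{Step 1: an auxiliary problem.} Regard $w,\zeta$ as independent variables and $t$ as a parameter. Set
\[
\mathcal Ig(w,\zeta)=\int_t^w\!\!\int_t^\zeta g(\xi,\xi')\D\xi'\D\xi+\int_t^w\!\!\int_t^\xi\big(g(\xi',\xi)-g(\xi,\xi')\big)\D\xi'\D\xi .
\]
Then $\partial_w\partial_\zeta\mathcal Ig=g$, $\mathcal N\mathcal Ig=0$ and $\mathcal Ig|_{w=t}=0$. Hence the problem $\mathcal Mu=g$, $\mathcal Nu=\ell$, $u|_{w=t}=c$, with $c$ constant, is solved by the solution of
\begin{equation}\label{picard}
u=c+\int_t^w\ell+\mathcal I(g-z\varrho u).
\end{equation}
In the analytic case, $\varrho=\frac14f'(w)\overline{f'(\bar\zeta)}$. For $|z|<\mu_1$, the right side of \eqref{picard} is then a contraction on bounded holomorphic functions of $|w|,|\zeta|,|t|<\delta$, because $\|\mathcal I\|=O(\delta^2)$. In the smooth case we replace $\varrho$ by its Taylor series at the real point $t$. We work with formal series in $(w-t,\zeta-t)$ whose coefficients are smooth in $t$ and polynomial in $z$. As $\mathcal I$ raises the degree by two, \eqref{picard} again has a unique solution.

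Let $\alpha$ be the solution for $g=\ell=0$ and $c=1$. Then
\begin{equation}\label{alpha}
\alpha=1-z\big(\tfrac14|f'(t)|^2(w-t)(\zeta-t)+\text{terms of degree}\ge3\big).
\end{equation}
Put $\alpha^*(w,\zeta,t,z)=\overline{\alpha(\bar\zeta,\bar w,\bar t,\bar z)}$, so that $\mathcal M\alpha^*=0$, $\mathcal N\alpha^*=0$ and $\alpha^*|_{\zeta=t}=1$. Let $\beta$ be the solution for $c=0$ and
\[
g=-\frac{\partial_\zeta\alpha}{w-t}-\frac{\partial_w\alpha^*}{\zeta-t},\qquad \ell=-\frac{(\alpha-\alpha^*)|_{\zeta=w}}{w-t}.
\]
In each quotient the numerator is divisible by the denominator. In the smooth case we now apply Borel's lemma, with values in the bounded holomorphic functions of $|z|<\mu_1$. It turns $(\alpha-1)/z$ and $\beta$ into smooth functions of $(w,t)$ with these Taylor series at $w=t$.

\emph{Step 2: a parametrix.} For $\zeta=\bar w$ and real $t$ put
\[
\Pi=-\tfrac12\big(\alpha\log(w-t)+\alpha^*\log(\zeta-t)+\beta\big),
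\]
where $\arg(w-t)=-\arg(\zeta-t)\in[0,\pi]$. By the choice of $\beta$, $\mathcal M\Pi$ and $\mathcal N\Pi$ vanish for $w\ne t$ in the analytic case. In the smooth case they are flat at $w=t$, hence smooth in $(w,t)$. For real $w=x$,
\[
\Pi=-\tfrac12(\alpha+\alpha^*)\ln|x-t|-\tfrac{i\pi}2(\alpha-\alpha^*)\1_{x<t}-\tfrac12\beta .
\]
By \eqref{alpha}, $\alpha+\alpha^*-2$ is divisible there by $z(x-t)^2$, and $\alpha-\alpha^*$ by $z(x-t)^3$. Also $2(x-t)^3\1_{x<t}=(x-t)^3-|x-t|^3$. So $\Pi$ has the form of the right side of \eqref{decomp} for $j=k$, with $A_k$ and $S_k$ real for real $z$. This form is preserved by the change of variables $\theta=f^{-1}\circ\psi_k$ in both arguments. Since $\theta'(0)|f'(0)|=1$, we then get $A_k(0,0,z)=1/4$.

\emph{Step 3: the difference.} Let $\chi$ be a cutoff with small support, equal to $1$ near $0$. For small $t$ put $Z=G_z(\cdot,f(t))-(\chi\Pi)\circ f^{-1}$. By \eqref{alpha} the logarithmic singularities cancel, and $Z\in\mathcal C^1(\overline\Omega)$. By Step 2, $(-\Delta-z)Z$ and $\partial_nZ$ are smooth jointly in the space variable and in $t$. On the circle $|z|=3\mu_1/4$ the Neumann problem is uniquely solvable, so $Z$ is jointly smooth there. Since $Z$ is holomorphic in $z$, Cauchy's formula gives the same inside the circle. This proves \eqref{decomp}. For real $z$, $B_{jk}$ is real because $G_z$ is.

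In the analytic case, the data are the constant $-a$ plus terms supported in $f(\operatorname{supp}\nabla\chi)$. These extend holomorphically to small complex $t$, and so does $Z$ for $z$ on the circle. Near each $x^{(j)}$ it solves $(-\Delta-z)Z=-a$, $\partial_nZ=0$. Analytic regularity up to an analytic boundary \cite[Chapter 8]{LM} gives $|\partial_s^nZ(\psi_j(s))|\le C^{n+1}n!$ for small $s$, where $C$ depends only on $\Omega$ and on bounds for $|z|$ and $\sup|Z|$. Hence $Z(\psi_j(s))$ extends holomorphically in $(s,t)$, and Cauchy's formula in $z$ concludes the proof.
\end{proof}

We denote by $\bB(z)$ the symmetric matrix $(B_{jk}(0,0,z))_{j,k}$. Its entries are $G_z(x^{(j)},x^{(k)})$ for $j\ne k$, and $H_z(x^{(k)},x^{(k)})$ on the diagonal.

\subsection{Determination of the measure $J$}

Consider the windows \eqref{windows}, and write $\omega_k,V_k,P_k$ for $\omega_{E_k},V_{E_k},P_{E_k}$. We now regard $(K,\eps,L)$ as independent variables in the polydisk $\mathcal P_r\subset\Cx^{3N}$ of center $0$ and radius $r$. The values given by \eqref{KL} are called \emph{physical}. They lie in $\mathcal P_r$ when $|\eps|$ is small, uniformly in the shapes, since $K_k\le1/|\ln(\eps_k/2)|$.

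A function on $\mathcal P_r\cap\{\eps\in\R^N\}$ is called \emph{regular} if it is smooth, holomorphic in $(K,L)$, and each of its derivatives is bounded independently of the shapes.

\begin{prop}\label{main}
There are $r,C>0$, depending only on $\Omega$ and the points $x^{(k)}$, and regular functions $h_k(K,\eps,L)$ with values in $L^\infty(\omega_k)$, such that:
\begin{enumerate}[label=\alph*)]
\item $\|h_k-1\|_\infty\le C|K|\le1/2$.
\item For physical values, $J|_{\Gamma_k}$ is the image of $aK_kh_k\,\omega_k$ under $s\mapsto\psi_k(\eps_ks)$.
\item If $\partial\Omega$ is analytic near the points $x^{(k)}$, the $h_k$ are holomorphic on $\mathcal P_r$ and a) holds there.
\end{enumerate}
\end{prop}

\begin{proof}
For $s,t\in[-1,1]$ put $R_{jk}(s,t)=B_{jk}(0,\eps_kt,z)+\eps_j\tilde R_{jk}(s,t)$, where
\begin{multline*}
\tilde R_{jk}(s,t)=s\int_0^1\partial_1B_{jk}(\xi\eps_js,\eps_kt,z)\D\xi\\
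+\delta_{jk}\,z\Big(A_j\,(s-t)^2\big(\eps_j\ln|s-t|-L_j\big)+\eps_j^2S_j\,|s-t|^3\Big)
\end{multline*}
and $A_j,S_j$ are evaluated at $(\eps_js,\eps_jt,z)$. For physical values, \eqref{decomp} reads
\begin{equation}\label{scaled}
G_z(\psi_j(\eps_js),\psi_k(\eps_kt))=-\delta_{jk}\ln(\eps_j|s-t|)+R_{jk}(s,t).
\end{equation}
For $h\in\prod_kL^\infty(\omega_k)$ let $F_j(s)=\sum_kK_k\int R_{jk}(s,t)h_k(t)\D\omega_k(t)$, and define $\tilde F_j$ in the same way from $\tilde R_{jk}$. We solve the system
\begin{equation}\label{system}
h_j+\av{F_j}+(\eps_jV_j+L_j)P_j\tilde F_j=1\quad(1\le j\le N),\qquad z=a\sum_kK_k\av{h_k}.
\end{equation}

Write the first $N$ equations as $h+\mathcal Th=1$. The functions $(s-t)^2\ln|s-t|$ and $|s-t|^3$ of $s$ are bounded in $\mathcal C^{1,1/2}$, uniformly in $t$. By \eqref{boundP}, $V_jP_j$ and $P_j$ are bounded uniformly in the shapes. So for $|z|\le\mu_1/2$ the operator $\mathcal T$ is holomorphic in $z$, regular in $(K,\eps,L)$, and of norm $O(|K|)$. In the analytic case it is holomorphic in all variables.

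For small $r$, the function $h=(1+\mathcal T)^{-1}1$ therefore satisfies a), and $z\mapsto a\sum_kK_k\av{h_k}$ maps $\{|z|\le\mu_1/2\}$ into $\{|z|\le\mu_1/8\}$. By Rouch\'e's theorem this map has a unique fixed point. Its derivative there has modulus at most $1/3$, by Cauchy's estimate. The implicit function theorem gives the stated regularity of $z$ and $h$, after decreasing $r$. By uniqueness both are real for real parameters.

For physical values, $\eps_jV_j+L_j=\eps_j/K_j$. Since $P_j$ vanishes on constants and has mean-zero values, \eqref{system} gives
\begin{equation}\label{split}
\av{h_j}=1-\av{F_j},\qquad K_j(h_j-\av{h_j})=-\eps_jP_j\tilde F_j=-P_jF_j .
\end{equation}
Let $\sigma$ be the sum of the images of the measures $K_kh_k\omega_k$. It is positive and has finite energy, by a). By \eqref{scaled}, \eqref{split} and \eqref{defP}, for q.e.\ $s\in E_j$,
\[
G_z\sigma(\psi_j(\eps_js))=K_j\big(U^{h_j\omega_j}+\av{h_j}|\ln\eps_j|\big)+F_j=\av{h_j}-(F_j-\av{F_j})+F_j=1 .
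\]
Lemma~\ref{verif} gives $z=\lambda_0$ and b).
\end{proof}

The same argument applies to an arbitrary exit set. Put $K_\Gamma=1/V_\Gamma$, and define operators on $L^\infty(\omega_\Gamma)$ by
\[
T_zh=\av\varphi+V_\Gamma P_\Gamma\varphi,\qquad\varphi=\int H_z(\cdot,y)h(y)\D\omega_\Gamma(y).
\]
Write $T_z=\sum_{p\ge0}z^pT^{(p)}$. Starting from $h^{(0)}=1$, define recursively
\begin{equation}\label{rec}
\lambda^{(n)}=a\av{h^{(n-1)}},\qquad
h^{(n)}=-\sum_{p\ge0}\ \sum_{\substack{i_1+\dots+i_p+j=n-1\\ i_1,\dots,i_p\ge1,\ j\ge0}}\lambda^{(i_1)}\cdots\lambda^{(i_p)}\,T^{(p)}h^{(j)} .
\end{equation}

\begin{prop}\label{mainany}
There is $r=r(\Omega)>0$ such that, for every compact $\Gamma\subset\partial\Omega$ with $0<K_\Gamma\le r/2$,
\[
J=aK_\Gamma\sum_{n\ge0}K_\Gamma^n\,h^{(n)}\omega_\Gamma,\qquad\text{and}\qquad\Big\|\sum_{n\ge1}K^nh^{(n)}\Big\|_\infty\le\frac12\quad\text{for }K\in\Cx,\ |K|<r .
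\]
\end{prop}

\begin{proof}
By Lemma~\ref{lemP}, $\|T_z\|\le C(\Omega)$ for $|z|\le\mu_1/2$ when $K_\Gamma$ is small. As above, the system $h+KT_zh=1$, $z=aK\av h$ has a solution which is holomorphic in $|K|<r$, with $\|h-1\|_\infty\le1/2$. Its Taylor coefficients satisfy \eqref{rec}. For $K=K_\Gamma$ and $\sigma=Kh\omega_\Gamma$, \eqref{defP} gives $U^\sigma=1-K\varphi$ q.e.\ on $\Gamma$. Hence $G_z\sigma=1$ q.e.\ on $\Gamma$, and Lemma~\ref{verif} applies.
\end{proof}

\section{Mean exit time}\label{sec3}

Our first main result follows from Proposition~\ref{main} by setting $\Phi_k=\av{h_k}$.

\begin{thm}\label{exact}
There are regular functions $\Phi_k$, with $|\Phi_k-1|\le C|K|$, such that for all shapes and all small $|\eps|$
\begin{equation}\label{exactf}
J(\Gamma_k)=aK_k\Phi_k(K,\eps,L),\qquad \frac1{\E_{\nu_0}(\tau)}=\lambda_0=a\sum_{k=1}^NK_k\Phi_k(K,\eps,L).
\end{equation}
If $\partial\Omega$ is analytic near the points $x^{(k)}$, then $\Phi_k$ is the sum of a power series converging on $\mathcal P_r$, with the same bound. The constants $r$ and $C$ do not depend on the shapes.
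\end{thm}

For a smooth boundary, Taylor's formula thus gives, for every $M$,
\[
\Phi_k=\sum_{|\gamma|+|\gamma'|<M}\Phi_{k,\gamma,\gamma'}(K)\,\eps^\gamma L^{\gamma'}+O(|L|^M),
\]
where all coefficients are holomorphic on one fixed polydisk. Let us compute the first terms. With $\bK=\operatorname{diag}(K)$ and $\1=(1,\dots,1)^\top$, put
\[
\eta(K,z)=(\mathrm{Id}+\bB(z)\bK)^{-1}\1,\qquad m(K,z)=\sum_kK_k\eta_k(K,z).
\]
For small $K$, let $\Lambda=\Lambda(K)$ be the unique solution in $\{|z|\le\mu_1/2\}$ of
\begin{equation}\label{Lambda}
\Lambda=a\,m(K,\Lambda).
\end{equation}
Set $q_k=K_k\eta_k(K,\Lambda)$. Finally, let $b_j'$ and $b_j''$ be the first two derivatives at $s=0$ of $\sum_kB_{jk}(s,0,\Lambda)q_k$. Both are $O(|K|)$.

\begin{thm}\label{sum}
\begin{enumerate}[label=\alph*)]
\item The series for $\lambda_0$ in \eqref{old} converges near $K=0$, and
\begin{equation}\label{lagrange}
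\sum_{|\gamma|\ge1}a_\gamma K^\gamma=\Lambda(K)=\sum_{n\ge1}\frac{a^n}{n!}\,\partial_z^{n-1}\big(m(K,z)^n\big)\Big|_{z=0}.
\end{equation}
\item Uniformly in the shapes, $J(\Gamma_k)=aq_k\big(1+O(|K||\eps|)\big)$ and $\lambda_0=\Lambda+O(|K|^2|\eps|)$.
\item For standard windows, $J(\Gamma_k)=aq_k\big(1+O(|K||\eps|^2)\big)$ and
\begin{multline}\label{second}
\lambda_0=\Lambda+\frac{a}{1-a\,\partial_zm(K,\Lambda)}\sum_{k=1}^N\eps_k^2\left(\frac{(b_k')^2-q_kb_k''}2+\frac{\Lambda q_k^2}{4}\Big(\frac1{K_k}-1\Big)\right)\\+O(|K|^2|\eps|^3).
\end{multline}
In particular $\lambda_0=\Lambda+O(|K|^2|\eps|^2)$.
\end{enumerate}
\end{thm}

\begin{proof}
a) For $\eps=L=0$, the solution of \eqref{system} is $h=\eta(K,\Lambda)$, $z=\Lambda$. So $\Lambda$ is holomorphic. Since $|am|<|z|$ on $|z|=\mu_1/2$, Lagrange's inversion formula gives the second equality in \eqref{lagrange}. For standard windows, $K$ takes all small values with positive entries, and $|L|=O(|K|^M)$ for every $M$. Comparing \eqref{old} with \eqref{exactf} shows that the $a_\gamma$ are the Taylor coefficients of $\Lambda$.

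b) Take physical values, so that $z=\lambda_0=O(|K|)$. Define
\[
\rho_j=\sum_k\iint\big(R_{jk}(s,t)-B_{jk}(0,0,\lambda_0)\big)K_kh_k(t)\D\omega_j(s)\D\omega_k(t).
\]
The first equation of \eqref{split} says $(\mathrm{Id}+\bB(\lambda_0)\bK)\av h=\1-\rho$. As $\bB$ is symmetric, this gives
\[
\lambda_0=a\,m(K,\lambda_0)-a\sum_kK_k\eta_k(K,\lambda_0)\rho_k .
\]
The $z$-derivatives of $\eta$ and $m$ are $O(|K|)$ and $O(|K|^2)$ respectively. Subtracting \eqref{Lambda}, we get first $\lambda_0-\Lambda=O(|K||\rho|)$, and then
\begin{equation}\label{stab}
\begin{aligned}
\lambda_0&=\Lambda-\frac{a\sum_kq_k\rho_k}{1-a\,\partial_zm(K,\Lambda)}+O(|K|^2|\rho|^2),\\
\av{h_k}&=\eta_k(K,\Lambda)-\rho_k+O(|K||\rho|).
\end{aligned}
\end{equation}
The definition of $R_{jk}$ shows that $\rho=O(|K||\eps|)$, which proves b).

c) Now each $\omega_k$ is the arcsine law $\omega$. We use the expansion in Chebyshev polynomials $\ln|s-t|=-\ln2-\sum_{n\ge1}\frac2n\mathsf T_n(s)\mathsf T_n(t)$ and $\int s^2\D\omega=1/2$. They give $P_js=s$ and
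\begin{equation}\label{cheb}
\iint(s-t)^2\ln(\eps_j|s-t|)\D\omega(s)\D\omega(t)=1+\ln\frac{\eps_j}2=1-\frac1{K_j}.
\end{equation}
By b) and $K_jL_j\le\eps_j$, we have $\tilde F_j=b_j's+O(|K||\eps|)$ in $\mathcal C^{1,1/2}$. So \eqref{split} yields
\begin{equation}\label{dipole}
K_jh_j(s)=K_j\av{h_j}-\eps_j\big(b_j's+O(|K||\eps|)\big)\qquad\text{in }L^\infty(\omega).
\end{equation}
Insert this in $\rho_j$, expand $B_{jk}(\eps_js,\eps_kt,\lambda_0)$ to second order, and write $A_j=1/4+O(\eps_j)$. The terms of the Taylor polynomial which are odd in $s$ integrate to zero. The linear term of \eqref{dipole} does not contribute to the logarithmic term, by parity. Using \eqref{cheb}, b) and $K_j|\ln\eps_j|\le1$, we find
\begin{multline}\label{rho}
\rho_j=\frac{\eps_j^2}4\Big(b_j''-\Lambda q_j\Big(\frac1{K_j}-1\Big)\Big)\\+\sum_k\eps_k^2\Big(\frac{q_k}4\,\partial_2^2B_{jk}-\frac{b_k'}2\,\partial_2B_{jk}\Big)(0,0,\Lambda)+O(|K||\eps|^3).
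\end{multline}
In particular $\rho=O(|K||\eps|^2)$. By \eqref{decomp} and the symmetry of $G_z$, the functions $B_{jk}(s,t,z)$ and $B_{kj}(t,s,z)$ have the same Taylor polynomial of degree two at $s=t=0$. Hence $\sum_jq_j\partial_2B_{jk}=b_k'$ and $\sum_jq_j\partial_2^2B_{jk}=b_k''$ at $(0,0,\Lambda)$. Substituting \eqref{rho} in \eqref{stab} proves c).
\end{proof}

\begin{rema}\label{disk}
The remainder $O(|K|^2|\eps|^2)$ is optimal. In the unit disk, $a=1$ and $H_0(x,y)=|x|^2/4-1/8$, so $B_{kk}(s,0,0)=1/8$. For one standard window, $b_1'$ and $b_1''$ are therefore $O(K^2)$, and \eqref{second} gives $\lambda_0-\Lambda\sim K^2\eps^2/4$.
\end{rema}

For a general exit set, Proposition~\ref{mainany} and Cauchy's estimates give the following.

\begin{thm}\label{any}
There is $r=r(\Omega)>0$ such that, for every compact $\Gamma\subset\partial\Omega$ with $0<\operatorname{cap}\Gamma\le e^{-2/r}$,
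\[
\lambda_0=\sum_{n\ge1}\frac{\lambda^{(n)}}{|\ln\operatorname{cap}\Gamma|^n},\qquad|\lambda^{(n)}|\le a\,r^{1-n}.
\]
The coefficients depend on $\Gamma$ and are given by \eqref{rec}. In particular $\lambda^{(1)}=a$ and $\lambda^{(2)}=-a\iint H_0\D\omega_\Gamma\D\omega_\Gamma$.
\end{thm}

\section{Law of the first exit point}\label{sec4}

On the event $X_\tau\in\Gamma_k$, write $X_\tau=\psi_k(\eps_k\Xi)$ with $\Xi\in E_k$.

\begin{thm}\label{exit}
For all shapes and all small $|\eps|$, the following holds.
\begin{enumerate}[label=\alph*)]
\item One has $Y_k=K_k\Phi_k/\sum_jK_j\Phi_j$. Given $X_\tau\in\Gamma_k$, the variable $\Xi$ has density $h_k/\Phi_k$ with respect to $\omega_k$. This density is a regular function of $(K,\eps,L)$ with values in $L^\infty(\omega_k)$, holomorphic if $\partial\Omega$ is analytic near the points $x^{(j)}$. It equals $1+O(|K|L_k)$.
\item The series for $Y_k$ in \eqref{old} converges to $q_k/\sum_jq_j$. Its terms have the form
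\[
Y_{k,n}(K)=\frac{K_k\,p_{k,n}(K)}{|K|^{n+1}},\qquad|Y_{k,n}(K)|\le\frac{3K_k}{|K|}\Big(\frac{|K|}r\Big)^n,
\]
where $p_{k,n}$ is a homogeneous polynomial of degree $2n$. One has $p_{k,0}=1$ and $p_{k,1}=K^\top\bB(0)K-|K|(\bB(0)K)_k$.
\item One has $Y_k=\dfrac{q_k}{\sum_jq_j}\big(1+O(|K||\eps|)\big)$. For standard windows the relative error is $O(|K||\eps|^2)$, and the conditional law of $\Xi$ is
\[
\Big(1-\frac{\eps_k}{q_k}\big(b_k's+O(|K||\eps|)\big)\Big)\frac{\mathrm ds}{\pi\sqrt{1-s^2}},
\]
with a remainder uniform in $s\in(-1,1)$.
\end{enumerate}
\end{thm}

The errors in c) are relative. Unlike \eqref{old}, they remain informative for a window which is far less likely than the others.

\begin{proof}
Item a) follows from Proposition~\ref{main}, since $|\Phi_k|\ge1/2$ and, by \eqref{system}, $h_k-\av{h_k}=O((\eps_k+L_k)|K|)$. Item c) follows from Theorem~\ref{sum} and \eqref{dipole}.

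For b), put $\eta^0_k(K)=\eta_k(K,\Lambda(K))=\Phi_k(K,0,0)$, so that $|\eta_k^0-1|\le1/2$. For $K$ with positive entries, the function
\[
\xi\longmapsto\frac{\eta_k^0(\xi K)}{\sum_j(K_j/|K|)\,\eta_j^0(\xi K)}
\]
is holomorphic and bounded by $3$ on $|\xi|<r/|K|$. Its denominator is $1+\sum_{i\ge1}\xi^id_i(K)/|K|$, where $d_i$ is a homogeneous polynomial of degree $i+1$. Hence its $n$-th Taylor coefficient has the form $p_{k,n}(K)/|K|^n$, and Cauchy's estimate bounds it. The value of $p_{k,1}$ comes from $\eta^0=\1-\bB(0)K+O(|K|^2)$. Taking $\xi=1$ and multiplying by $K_k/|K|$ gives a convergent expansion of $q_k/\sum_jq_j$ in homogeneous terms. By c) and the uniqueness of asymptotic expansions along rays, these terms are the $Y_{k,n}$.
\end{proof}

\begin{rema}
The relative error $O(|K||\eps|^2)$ is optimal. Take two antipodal standard windows in the unit disk, with $\eps_1=2\eps_2$, so that $K_1\sim K_2$. By Remark~\ref{disk} and the symmetry of the disk, the terms of \eqref{rho} containing derivatives of $B_{jk}$ agree for $j=1,2$ up to $o(K_1\eps_2^2)$. Thus $\rho_2-\rho_1\sim\frac32K_1\eps_2^2$. By \eqref{stab}, $(Y_1/Y_2)/(q_1/q_2)-1\sim\frac32K_1\eps_2^2$.
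\end{rema}

\begin{thm}\label{anyexit}
For every $\Gamma$ as in Theorem~\ref{any}, the law of $X_\tau$ is
\[
\Big(1+\sum_{n\ge1}\frac{y^{(n)}}{|\ln\operatorname{cap}\Gamma|^n}\Big)\omega_\Gamma,\qquad\|y^{(n)}\|_{L^\infty(\omega_\Gamma)}\le3r^{-n},
\]
where the $y^{(n)}$ are the Taylor coefficients of $h/\av h$ for $h=\sum_nK^nh^{(n)}$.
\end{thm}

\begin{proof}
By Proposition~\ref{mainany}, $h/\av h$ is holomorphic and bounded by $3$ on $|K|<r$, and its value at $K_\Gamma$ is the density of $J/\lambda_0$.
\end{proof}

\section{Necessity of an analytic boundary}\label{sec5}

The series in $K$ converge for every smooth domain. For the full series, the hypothesis of Theorem~\ref{exact} cannot be weakened.

\begin{thm}\label{iff}
The following are equivalent.
\begin{enumerate}[label=\alph*)]
\item The boundary is analytic near $x^{(1)},\dots,x^{(N)}$.
\item There are $r,C>0$ with the following property. For all intervals $E_1,\dots,E_N$, there are holomorphic functions $\Phi_k$ on $\mathcal P_r$, with $|\Phi_k-1|\le C|K|$, such that $\lambda_0=a\sum_kK_k\Phi_k(K,\eps,L)$ for the physical values in $\mathcal P_r$.
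\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{exact}, a) implies b). Assume b), fix $k$, and consider the smooth function $\mathsf b(t)=B_{kk}(t,t,0)$.

\emph{Step 1: $\mathsf b$ is analytic at $0$.} Take all $\eps_j$ equal to a small fixed $t>0$. Let $E_k$ shrink to the point $\pm1$ along a sequence, and let the other intervals shrink so fast that $V_j\ge V_k^3$. Then $K_k\to0$ and $K_j=O(K_k^3)$ for $j\ne k$. By \eqref{split} and Proposition~\ref{main},
\[
\frac{\lambda_0/a-K_k}{K_k^2}\longrightarrow-\mathsf b(\pm t).
\]
By b), the left side is $\partial_{K_k}\Phi_k(0,\eps,L)+O(K_k)$. By Montel's theorem, these holomorphic functions converge along a subsequence. Hence $\mathsf b(\pm t)=c_\pm(t,t|\ln t|)$ for small $t>0$, with $c_\pm$ holomorphic near $0$. The functions $t^{i+j}|\ln t|^j$ form an asymptotic scale, and $\mathsf b$ has a Taylor expansion. So $c_\pm$ does not depend on its second argument, and $\mathsf b$ is the sum of its Taylor series on both sides of $0$.

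\emph{Step 2: a differential equation on the boundary.} Put the origin at $x^{(k)}$, and take $f$ as in Proposition~\ref{kernel} with $|f'(0)|=1$. For real $x$ define $t(x)$ by $f(x)=\psi_k(t(x))$. Then $t'(0)=1$ and $t^2=f\bar f$. The function
\[
Z(w,x')=G_0(f(w),f(x'))+\ln|w-x'|
\]
is smooth, and symmetric for real $w$. In $w$ it solves $\Delta Z=a|f'|^2$, with zero normal derivative on the diameter. Let $v=Z(\cdot,0)$ and $Z_1(w,x')=Z(w,x')-v(w)-v(x')$. Then $Z_1(\cdot,x')$ extends harmonically across the diameter by even reflection. So the symmetric function $Z_1(x,x')$ extends holomorphically in either variable to a fixed disk, with a uniform bound, when the other variable is real. By Bernstein's theorem on separate analyticity \cite{S}, such a function is jointly analytic.

Comparing the definition of $Z$ with \eqref{decomp} on the diagonal gives
\begin{equation}\label{robin}
\mathsf b(t(x))=\ln t'(x)+Z_1(x,x)+2v(x).
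\end{equation}
On the diameter $2v'(x)=4\partial_wv$. In the half-disk $4\partial_wv-af'\bar f$ is holomorphic, because $\Delta v=a|f'|^2$. Differentiating \eqref{robin}, we find that $p=t'$ solves
\begin{equation}\label{ode}
p(w)=1+\int_0^wp\,\Big(\mathsf b'(t)\,p-a\frac{f'}f\,t^2-\Theta\Big),\qquad t(w)=\int_0^wp,
\end{equation}
for real $w$. Here $\Theta=\frac{\mathrm d}{\mathrm dx}Z_1(x,x)+4\partial_wv-af'\bar f$ extends to a function which is holomorphic in a small half-disk and continuous on its closure.

\emph{Step 3: reflection.} We argue as in \cite{L52}. If $|p-1|\le1$, then $|t(w)|\le2|w|$, while $|f'/f|\le C/|w|$. So for small $\delta$, the right side of \eqref{ode} is a contraction of the ball $\|p-1\|_\infty\le1$ in two spaces. One is $\mathcal C([-\delta,\delta];\Cx)$. The other consists of the continuous functions on the closed half-disk of radius $\delta$ which are holomorphic inside. By uniqueness in the first space, $t$ extends to an element of the second. So does $\bar f=t^2/f$, and hence so do $\operatorname{Re}f$ and $\operatorname{Im}f$ restricted to the diameter. These are real on the diameter, so they are analytic there by Schwarz reflection. As $f'(0)\ne0$, the boundary is analytic near $x^{(k)}$.
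\end{proof}

This proof uses off-center windows. We do not know whether convergence for the standard windows alone forces analyticity, but it fails generically. Let $\mathbb D$ be the unit disk, and let $\mathcal U$ be the set of smooth embeddings $f:\overline{\mathbb D}\to\Cx$ which are holomorphic in $\mathbb D$. With the $\mathcal C^\infty$ topology, it is an open subset of a Fr\'echet space.

\begin{prop}\label{generic}
For $f$ in a dense $G_\delta$ subset of $\mathcal U$, the domain $f(\mathbb D)$ with one standard window at $f(1)$ admits no representation $\lambda_0=aK\Phi(K,\eps,L)$, for small $\eps$, with $\Phi$ holomorphic near $0$.
\end{prop}

\begin{proof}
We drop the window index. Put $z=Kz'$. For physical values $zL=z'\eps(1-K\ln2)$, which eliminates $L$ from the kernel $R$. Let $R$ also denote the integral operator with this kernel with respect to $\omega$. Then \eqref{system} becomes
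\[
h+K\av{Rh}+PRh=1,\qquad z'=a\av h,
\]
with $PR=O(\eps)$. The implicit function theorem gives $\lambda_0=aK\Psi(K,\eps)$, where $\Psi$ is smooth and holomorphic in $K$. Moreover
\[
-\partial_K\Psi(0,\eps)=\av{R^0(1+PR^0)^{-1}1},\qquad R^0=B(\eps s,\eps t,0)-a\eps^2(s-t)^2A(\eps s,\eps t,0).
\]
Let $c_n(f)$ be the $n$-th Taylor coefficient of this function of $\eps$.

Suppose that $\Phi$ exists, and expand $\Phi(K,\eps,\eps(K^{-1}-\ln2))=\sum_n\Psi_n(K)\eps^n$. The $\Psi_n$ are meromorphic in a fixed disk, with no pole except at $0$, and bounded by $M^{n+1}$ on a fixed circle. Along $\eps=2e^{-1/K}$, truncation at order $n$ has error $O((\eps/K)^{n+1})$. A meromorphic function which is flat as $K\to0^+$ vanishes. By induction, $\Psi_n$ is therefore the $n$-th Taylor coefficient of $\Psi$ in $\eps$. By Cauchy's estimate, $f$ belongs to $\mathcal U_M=\{f:|c_n(f)|\le M^{n}\text{ for all }n\ge1\}$ for some integer $M$. By Baire's theorem it suffices to show that each $\mathcal U_M$ is closed with empty interior.

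Let $\Delta v=a|f'|^2$ in $\mathbb D$, with $\partial_nv=1/2$. For $|\xi|=|\xi'|=1$, uniqueness for the Neumann problem and symmetry give
\[
G_0(f(\xi),f(\xi'))=-\ln|\xi-\xi'|+v(\xi)+v(\xi')+\text{const}.
\]
Let $\theta$ be the inverse of $x\mapsto x|g(x)|$, where $g(x)=(f(e^{ix})-f(1))/x$. Then
\[
B(s,t,0)=-\ln\frac{|e^{i\theta(s)}-e^{i\theta(t)}|}{|s-t|}+v(e^{i\theta(s)})+v(e^{i\theta(t)})+\text{const}.
\]
By \eqref{picard}, the Taylor coefficients of $A(\cdot,\cdot,0)$ of order at most $n-2$ are continuous functions of $f'(1),\dots,f^{(n-1)}(1)$. Since $P$ kills constants and has mean-zero values, we obtain for $n\ge1$
\[
c_n(f)=-\frac{\theta^{(n+1)}(0)}{(n+1)!\,\theta'(0)}\sum_{l=0}^n\av{s^l}\av{s^{n-l}}+c_n'(f),
\]
where $c_n'$ is a continuous function of $a$ and of the derivatives of $f$ and $v$ at $1$ of orders $1$ to $n$. In particular $c_n$ is continuous on $\mathcal U$, and $\mathcal U_M$ is closed.

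Let $n\ge2$ be even, so that the sum over $l$ is positive. The maps $f_j(\xi)=f(\xi)+f'(1)j^{-n}\xi^j$ are bounded in $\mathcal C^n$ and tend to $f$ in $\mathcal C^{n-1}$. By Schauder estimates, $c_n'(f_j)$ is bounded. On the other hand $\operatorname{Re}\big(g_j^{(n)}(0)/g_j(0)\big)\sim i^nj/(n+1)$, so $|\theta_j^{(n+1)}(0)|\to\infty$ and $|c_n(f_j)|\to\infty$. Every neighborhood of $f$ in $\mathcal U$ contains a $\mathcal C^{n-1}$ ball for some even $n$. Hence $\mathcal U_M$ has empty interior.
\end{proof}

\appendix

\section{The measure $J$ for a compact exit set}\label{app}

For standard windows, \eqref{defJ} is proved in \cite[Appendix A]{CLNV}, with the opposite sign convention for $u_0$. In general we use the following facts on regular Dirichlet forms \cite[Sections 2.3, 4.4 and 4.6]{FOT}. They are applied to the Dirichlet integral on $H^1(\Omega)$, which is the form of $(X_t)$. Since $\Omega$ is smooth and bounded, its extended space is $H^1(\Omega)$, and its exceptional sets are the polar subsets of $\overline\Omega$.
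\begin{enumerate}[label=\alph*)]
\item The space $H^1_\Gamma$ consists of the functions whose quasi-continuous version vanishes q.e.\ on $\Gamma$. It is the form domain of the process killed at time $\tau$.
\item For $\phi\in\mathcal C^\infty(\overline\Omega)$, the function $\hat\phi(x)=\E_x(\phi(X_\tau))$ satisfies $\phi-\hat\phi\in H^1_\Gamma$, and $\int_\Omega\nabla\hat\phi\cdot\nabla v=0$ for all $v\in H^1_\Gamma$.
\end{enumerate}
By a), the killed semigroup multiplies $u_0$ by $e^{-\lambda_0t}$. So $\nu_0=u_0\D x$ is quasi-stationary. By the Markov property, $\tau$ is then exponential with parameter $\lambda_0$ and independent of $X_\tau$. By b),
\[
\int_\Omega\nabla u_0\cdot\nabla\phi=\int_\Omega\nabla u_0\cdot\nabla(\phi-\hat\phi)=\lambda_0\int_\Omega u_0\phi-\lambda_0\,\E_{\nu_0}(\phi(X_\tau)),
\]
which is \eqref{defJ}.

\begin{thebibliography}{99}

\bibitem{ABLM} L. Abatangelo, V. Bonnaillie-No\"el, C. L\'ena and P. Musolino, \emph{Asymptotic behavior of $u$-capacities and singular perturbations for the Dirichlet-Laplacian}, arXiv:1911.06686.

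\bibitem{AKKL} H. Ammari, K. Kalimeris, H. Kang and H. Lee, \emph{Layer potential techniques for the narrow escape problem}, J. Math. Pures Appl. 97 (2012), 66--84.

\bibitem{C} L. Carillo, \emph{Narrow escape problems beyond spherical holes: slits and tubes}, arXiv:2610.26514.

\bibitem{CLNSV} L. Carillo, T. Leli\`evre, T. Normand, G. Stoltz and U. Vaes, \emph{The narrow escape problem in arbitrary dimension}, arXiv:2608.02212.

\bibitem{CLNV} L. Carillo, T. Leli\`evre, T. Normand and U. Vaes, \emph{A spectral approach to the narrow escape problem in two-dimensional domains}, arXiv:2608.05007.

\bibitem{DLM} M. Dalla Riva, M. Lanza de Cristoforis and P. Musolino, \emph{Singularly perturbed boundary value problems: a functional analytic approach}, Springer, 2021.

\bibitem{DLNN} L. Delande, T. Leli\`evre, B. Nectoux and T. Normand, \emph{The two-dimensional narrow escape problem with deterministic initial condition: mean escape time and escape location probabilities}, arXiv:2610.32829.

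\bibitem{FNO} V. Felli, B. Noris and R. Ognibene, \emph{Eigenvalues of the Laplacian with moving mixed boundary conditions: the case of disappearing Dirichlet region}, arXiv:2001.07989.

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet forms and symmetric Markov processes}, 2nd ed., de Gruyter, 2011.

\bibitem{G} R. R. Gadyl'shin, \emph{On the perturbation of the Laplacian spectrum when the boundary condition type changes on a small part of the boundary}, Comput. Math. Math. Phys. 36 (1996), 889--898.

\bibitem{GRS} R. R. Gadyl'shin, S. V. Repjevskij and E. A. Shishkina, \emph{On an eigenvalue for the Laplace operator in a disk with Dirichlet boundary condition on a small part of the boundary in a critical case}, Trudy Inst. Mat. Mekh. UrO RAN 21 (2015), no. 1, 56--70.

\bibitem{GW} D. S. Grebenkov and M. J. Ward, \emph{Competition of small targets in planar domains: from Dirichlet to Robin and Steklov boundary condition}, arXiv:2509.26367.

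\bibitem{LRS} T. Leli\`evre, M. Rachid and G. Stoltz, \emph{A spectral approach to the narrow escape problem in the disk}, arXiv:2401.06903.

\bibitem{L52} H. Lewy, \emph{A note on harmonic functions and a hydrodynamical application}, Proc. Amer. Math. Soc. 3 (1952), 111--113.

\bibitem{L59} H. Lewy, \emph{On the reflection laws of second order differential equations in two independent variables}, Bull. Amer. Math. Soc. 65 (1959), 37--58.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-homogeneous boundary value problems and applications}, Vol. III, Springer, 1973.

\bibitem{PWPK} S. Pillay, M. J. Ward, A. Peirce and T. Kolokolnikov, \emph{An asymptotic analysis of the mean first passage time for narrow escape problems. Part I: Two-dimensional domains}, Multiscale Model. Simul. 8 (2010), 803--835.

\bibitem{ST} E. B. Saff and V. Totik, \emph{Logarithmic potentials with external fields}, Springer, 1997.

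\bibitem{S} J. Siciak, \emph{Separately analytic functions and envelopes of holomorphy of some lower dimensional subsets of $\mathbb C^n$}, Ann. Polon. Math. 22 (1969), 145--171.

\bibitem{WHK} M. J. Ward, W. D. Henshaw and J. B. Keller, \emph{Summing logarithmic expansions for singularly perturbed eigenvalue problems}, SIAM J. Appl. Math. 53 (1993), 799--828.

\end{thebibliography}

\end{document}
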